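\documentclass[envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\msf}{\mathsf}
\newcommand{\SN}{\msf{SN}}
\newcommand{\SNi}{\SN^\infty}
\newcommand{\SNw}{\SN^\omega}
\newcommand{\SNdp}[2]{\SN(#1_{\msf{top}}/#2)}
\newcommand{\SNdps}[3]{\SN(#3,#1_{\msf{top}}/#2)}
\newcommand{\cpi}[2]{\mathrm{\Pi}^{#1}_{#2}}
\newcommand{\csig}[2]{\mathrm{\Sigma}^{#1}_{#2}}
\newcommand{\mred}{\twoheadrightarrow}
\newcommand{\rootred}[1]{\to_{#1,\epsilon}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\zer}{\msf{0}}
\newcommand{\suc}{\msf{s}}
\newcommand{\fp}{\msf{p}}
\newcommand{\fh}{\msf{h}}
\newcommand{\fg}{\msf{g}}
\newcommand{\fc}{\msf{c}}
\newcommand{\ok}{\msf{ok}}
\newcommand{\pick}{\msf{pick}}
\newcommand{\run}{\msf{run}}

\begin{document}

\title{The Degree of Undecidability of Dependency Pair Problems: A Short Proof}
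\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Degree of Undecidability of Dependency Pair Problems}
\institute{}
\maketitle

\begin{abstract}
Endrullis, Geuvers and Zantema proved that finiteness of dependency pair
problems is $\cpi{1}{1}$-complete, both uniformly and for single terms, even
when the two rewrite systems involved are equal and left-linear. Their proof
simulates Turing machines, modifies the simulation to keep it away from the
root, and analyses which terms can occur in an infinite reduction.

In this paper we prove the same theorem without these three steps. Our rewrite
system consists of the defining equations of one primitive recursive function
and four further rules. Every term then denotes a natural number, and rewriting
preserves this number. An infinite descending chain can therefore be read off
from any reduction with infinitely many root steps, whatever term it starts
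from.
\end{abstract}

\section{Introduction}

Undecidable properties can be compared by the quantifiers needed to define
them. Quantifiers over numbers give the \emph{arithmetical hierarchy}, and
quantifiers over functions give the \emph{analytical hierarchy}. The class
$\cpi{1}{1}$ allows one universal function quantifier in front of an
arithmetical formula. Its typical complete problem is well-foundedness of a
computable relation, and no $\cpi{1}{1}$-complete property is arithmetical.

Endrullis, Geuvers and Zantema~\cite{EGZ09} located the standard properties of
term rewriting systems (TRSs) in these hierarchies. Termination and confluence
are arithmetical. Their main result concerns \emph{dependency pair
problems}~\cite{AG00,GTS04} without minimality flag, which ask whether root
steps of a TRS $R$, interleaved with arbitrary steps of a TRS $S$, can go on
forever. Finiteness of these problems is $\cpi{1}{1}$-complete.

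\paragraph{Our Contribution}

We give a simpler proof of this result (Theorem~\ref{thm:main}). It covers
everything that \cite{EGZ09} establishes at the level $\cpi{1}{1}$:
\begin{itemize}
\item the uniform property and the property for single terms,
\item the restriction of both to the case that $R = S$ is left-linear, and
\item the consequence for infinitary strong normalization ($\SNi$).
\end{itemize}
The arithmetical classifications in \cite{EGZ09} are separate results, and we
do not treat them.

Like \cite{EGZ09}, we reduce from well-foundedness with a loop that guesses the
next element of a descending chain and tests the guess. It is easy to make such
a loop follow a given chain. The work lies in the converse, where the reduction
may start from an arbitrary term and, if $R=S$, every auxiliary rule may be
applied at the root. With a Turing machine performing the test, one has to deal
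with computations that diverge and with terms that represent no configuration.

We let a primitive recursive definition perform the test. Then all symbols
denote total functions, so there are no meaningless terms, and every rule is a
true equation about natural numbers. Moreover, each auxiliary rule replaces the
root symbol by one that was introduced earlier, so these rules cannot act at
the root forever. Figure~\ref{fig:compare} shows what these two observations
replace.

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{1ex}
\begin{tabular}{|p{0.2\textwidth}|p{0.41\textwidth}|p{0.27\textwidth}|}
\hline
task & in \cite{EGZ09} & in this paper\\
\hline
computing the test
 & translation of Turing machines, map from terms to configurations,
   simulation lemma
 & defining equations, read from left to right\\
\hline
auxiliary rules at the root
 & second translation, which emits and removes pebbles
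 & root symbols descend in a finite list\\
\hline
arbitrary start terms
 & follow three rounds of the loop, describe the reducts of the generator,
   use the simulation backwards
 & rewriting preserves the value of a term\\
\hline
\end{tabular}
\end{center}
\caption{The two hardness proofs}
\label{fig:compare}
\end{figure}

The only external result used for Theorem~\ref{thm:main} is Kleene's normal
form for $\cpi{1}{1}$ sets. This normal form is the first step in the textbook
proof that well-foundedness is $\cpi{1}{1}$-complete, which is the starting
point of \cite{EGZ09}. So we assume no more recursion theory than is assumed
there.

The three rules that generate a number are taken from \cite{EGZ09}, and our
loop rule is a variant of the one given there. The theorem also appears in the
journal article~\cite{EGSZ11}; our comparison refers to the arXiv text of
\cite{EGZ09}, whose construction is reused in \cite{EGH09,End10}. The link
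between unbounded guessing and $\cpi{1}{1}$ is older, see Apt and
Plotkin~\cite{AP86} and Harel~\cite{Har86}. One could start from Harel's
theorem on recurring computations of nondeterministic Turing machines, but this
moves the loop into the cited result and still requires a simulation and a
treatment of arbitrary start terms. Computing with primitive recursive
equations is classical~\cite{Kle52}, and models of rewrite rules are a familiar
tool in termination proofs, for instance in semantic labelling~\cite{Zan95}.
What we add is their use in place of the machine simulation and of the analysis
of reachable terms.

\section{Preliminaries}

\subsection*{Term rewriting}

We use the standard notions of first order rewriting~\cite{Ter03}. Signatures
and TRSs are finite, and so are terms unless stated otherwise. We write $\to_R$
for a step with a rule of $R$, $\rootred{R}$ for such a step at the root, and
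$\mred_R$ for a finite, possibly empty, sequence of steps. A TRS is
\emph{left-linear} if no variable occurs twice in a left-hand side. The
\emph{numeral} of $m \in \nat$ is the term $\num{m} = \suc^m(\zer)$.

\begin{definition}\normalfont\label{def:dp}
Let $R$ and $S$ be TRSs. We write $\SNdps{R}{S}{t}$ if there is no infinite
sequence of terms $t = t_0, t_1, t_2, \ldots$ with
$t_i \mred_S \cdot \rootred{R} t_{i+1}$ for all $i$. The dependency pair
problem $(R,S)$ is \emph{finite}, denoted $\SNdp{R}{S}$, if this holds for
every term $t$.
\end{definition}

Thus $\SNdp{S}{S}$ says that no $S$-reduction has infinitely many root steps.

\subsection*{Primitive recursive functions}

A function $p$ on $\nat$ is \emph{primitive recursive} if it is the last entry
of a finite list of functions that begins with the constant $0$ and the
successor, and in which every further entry $h$ is given by one of the schemes
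\begin{align*}
&\text{projection:}  && h(x_1,\ldots,x_k) = x_i,\\
&\text{composition:} && h(\vec{x}) = g(g_1(\vec{x}),\ldots,g_l(\vec{x}))
                        \qquad (l \ge 0),\\
&\text{recursion:}   && h(0,\vec{x}) = g(\vec{x}), \qquad
                        h(y+1,\vec{x}) = g'(y,h(y,\vec{x}),\vec{x}),
\end{align*}
where $g, g', g_1,\ldots,g_l$ are earlier entries. A predicate is primitive
recursive if its characteristic function is.

\subsection*{The analytical hierarchy}

A set $A \subseteq \nat$ is in $\cpi{1}{1}$ if it has a definition
$n \in A \Leftrightarrow \forall \alpha.\,\varphi(n,\alpha)$, where $\alpha$
ranges over the functions $\nat \to \nat$ and $\varphi$ is arithmetical. A set
is \emph{$\cpi{1}{1}$-hard} if every $\cpi{1}{1}$ set is many-one reducible to
it, and \emph{$\cpi{1}{1}$-complete} if in addition it is in $\cpi{1}{1}$.

Terms and TRSs are coded as numbers in the usual way. We identify finite
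sequences of numbers with numbers by a standard primitive recursive bijection
under which the empty sequence is $0$. We write $\bar\alpha(k)$ for the
sequence $\langle\alpha(0),\ldots,\alpha(k-1)\rangle$.

\emph{Kleene's normal form theorem} (\cite{Kle55}, see also
\cite[Chapter~16]{Rog67}) states that for every $A \in \cpi{1}{1}$ there is a
primitive recursive predicate $K$ such that for all $n$
\[
  n \in A \;\Longleftrightarrow\;
  \forall \alpha.\, \exists k.\, K(n,\bar\alpha(k)).
\]
If $A$ is given as $\forall\alpha.\,\exists x.\,P(n,\alpha,x)$ with $P$
decidable, then $K(n,\sigma)$ says that the search for $x$ succeeds within as
many steps as $\sigma$ has entries, consulting only these entries in place of
$\alpha$. We use the normal form in the following well-known shape.

\begin{lemma}\label{lem:chain}
For every $A \in \cpi{1}{1}$ there is a primitive recursive function $p$ such
that, writing $x \succ_n y$ for $p(n,x,y) = 0$, we have:
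\begin{enumerate}[(i)]
\item if $n \notin A$, then there is an infinite chain
      $0 = m_0 \succ_n m_1 \succ_n \cdots$;
\item if $n \in A$, then there is no infinite chain
      $m_0 \succ_n m_1 \succ_n \cdots$ at all.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(n,x,y)$ be $0$ if the sequence $y$ extends $x$ by one entry and
$K(n,z)$ fails for every prefix $z$ of $y$, including $y$ itself. Let it be $1$
otherwise. If $n \notin A$, take $\alpha$ such that $K(n,\bar\alpha(k))$ fails
for all $k$, and put $m_k = \bar\alpha(k)$. Conversely, the members of an
infinite chain are longer and longer prefixes of one function $\alpha$. Then
$K(n,\bar\alpha(k))$ fails for all $k$, so $n \notin A$. \qed
\end{proof}

\section{Dependency Pair Problems}

Throughout this section we fix a set $A \in \cpi{1}{1}$, a function $p$ as in
Lemma~\ref{lem:chain}, and a list of functions defining $p$. For each entry $h$
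of the list we take a function symbol $\fh$ of the same arity, with $\zer$ and
$\suc$ for the first two entries.

\begin{definition}\normalfont\label{def:trs}
The TRS $Q$ contains, for each entry $h$ after the first two, the rules
belonging to its scheme:
\begin{align*}
&\text{projection:}
  & \fh(x_1,\ldots,\zer,\ldots,x_k) &\to \zer\\
& & \fh(x_1,\ldots,\suc(x_i),\ldots,x_k) &\to \suc(x_i)\\
&\text{composition:}
  & \fh(\vec{x}) &\to \fg(\fg_1(\vec{x}),\ldots,\fg_l(\vec{x}))\\
&\text{recursion:}
  & \fh(\zer,\vec{x}) &\to \fg(\vec{x})\\
& & \fh(\suc(y),\vec{x}) &\to \fg'(y,\fh(y,\vec{x}),\vec{x})
\end{align*}
where the projection rules inspect the $i$-th argument. It also contains the
number generator of \cite{EGZ09}:
\[
  \pick \to \fc(\pick) \qquad\quad
  \pick \to \ok(\zer) \qquad\quad
  \fc(\ok(x)) \to \ok(\suc(x)).
\]
For $n \in \nat$, the TRS $S_n$ consists of $Q$ and the \emph{loop rule}
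\[
  \rho_n:\qquad
  \run(\zer,\,x,\,\ok(y)) \;\to\; \run(\fp(\num{n},x,y),\,y,\,\pick).
\]
\end{definition}

The arguments of $\run$ hold the last test, the current element of the chain,
and the guess for the next element. The TRS $S_n$ is left-linear. It is
computable from $n$, since only the numeral in $\rho_n$ depends on $n$.

\begin{definition}\normalfont\label{def:val}
The \emph{value} $\val{u} \in \nat$ of a term $u$ is obtained by interpreting
each symbol $\fh$ from the list as the function $h$, the symbols $\ok$, $\fc$,
$\pick$ and $\run$ as constantly $0$, and every variable as $0$.
\end{definition}

In particular $\val{\num{m}} = m$. The choice made by the generator does not
affect any value as long as it stays below $\ok$.

\begin{lemma}\label{lem:trs}
The TRS $S_n$ has the following properties:
\begin{enumerate}[(i)]
\item $\pick \mred_Q \ok(\num{m})$ and
      $\fh(\num{m_1},\ldots,\num{m_k}) \mred_Q \num{h(m_1,\ldots,m_k)}$
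      for every entry $h$ of the list and all numbers $m, m_1,\ldots,m_k$.
\item If $u \mred_{S_n} v$, then $\val{u} = \val{v}$.
\item If an $S_n$-reduction has infinitely many root steps, then all of its
      root steps use $\rho_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
$\pick \mred \fc^m(\pick) \to \fc^m(\ok(\zer)) \mred \ok(\num{m})$.
The second claim follows by induction along the list, evaluating arguments
first, with an inner induction on $m_1$ in the case of recursion.

(ii) The two sides of each rule are equal in the interpretation, whatever
numbers are assigned to the variables. Indeed, the rules for $\fh$ are
instances of the defining equations of $h$, and in the other four rules both
sides are $0$. Equality is preserved by substitutions and contexts.

(iii) Order the symbols of $Q$ as
\[
  \zer,\ \suc,\ \ldots,\ \fp,\ \ok,\ \fc,\ \pick,
\]
beginning with the list that defines $p$. In every rule of $Q$, the root of the
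right-hand side is a symbol that comes before the root of the left-hand side.
(This is why projections have two rules.) Steps below the root do not change
the root symbol. So a reduction that starts with one of these symbols at the
root has only finitely many root steps, and a variable admits no step at all.
The remaining root symbol is $\run$. Its only rule is $\rho_n$, which leaves
$\run$ at the root. \qed
\end{proof}

\begin{theorem}[\cite{EGZ09}]\label{thm:main}
The properties $\SNdp{R}{S}$ and $\SNdps{R}{S}{t}$ are $\cpi{1}{1}$-complete.
Both remain so under the restriction that $R = S$ and $S$ is left-linear.
\end{theorem}

\begin{proof}
For hardness, let $S = S_n$ and $t = \run(\zer,\zer,\pick)$. Since $A$ is an
arbitrary $\cpi{1}{1}$ set, it suffices to show
\[
  n \in A
  \;\overset{(1)}{\Longrightarrow}\; \SNdp{S}{S}
  \;\Longrightarrow\; \SNdps{S}{S}{t}
  \;\overset{(2)}{\Longrightarrow}\; n \in A .
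\]
The middle implication holds by definition. We prove the other two by
contraposition.

(1) Take a reduction with infinitely many root steps. By
Lemma~\ref{lem:trs}(iii) these steps have the form
\[
  \run(\zer,u_i,\ok(v_i)) \;\to\; \run(\fp(\num{n},u_i,v_i),v_i,\pick)
  \qquad (i = 0,1,2,\ldots)
\]
for some terms $u_i$ and $v_i$. Between two of them only the arguments of
$\run$ are rewritten, so
\begin{equation}\label{eq:args}
  \fp(\num{n},u_i,v_i) \mred \zer, \qquad
  v_i \mred u_{i+1}, \qquad
  \pick \mred \ok(v_{i+1}). \tag{$*$}
\end{equation}
By Lemma~\ref{lem:trs}(ii), the first two reductions give
$p(n,\val{u_i},\val{v_i}) = 0$ and $\val{v_i} = \val{u_{i+1}}$. Hence
$\val{u_0} \succ_n \val{u_1} \succ_n \cdots$, and $n \notin A$ by
Lemma~\ref{lem:chain}(ii).

(2) Let $n \notin A$, and take a chain $0 = m_0 \succ_n m_1 \succ_n \cdots$
from Lemma~\ref{lem:chain}(i). By Lemma~\ref{lem:trs}(i), for every $i$ we have
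\begin{align*}
  \run(\zer,\num{m_i},\pick)
  &\mred_Q \run(\zer,\num{m_i},\ok(\num{m_{i+1}}))\\
  &\rootred{\rho_n}
     \run(\fp(\num{n},\num{m_i},\num{m_{i+1}}),\num{m_{i+1}},\pick)\\
  &\mred_Q \run(\zer,\num{m_{i+1}},\pick).
\end{align*}
Together these form a reduction from $t$ with infinitely many root steps.

For membership in $\cpi{1}{1}$, let $R$, $S$ and $t$ be arbitrary. Let $E(a,b)$
say that $a$ and $b$ code terms related by $\mred_S \cdot \rootred{R}$. This
relation is $\csig{0}{1}$, uniformly in $R$ and $S$. By
Definition~\ref{def:dp},
\begin{align*}
  \SNdp{R}{S} &\;\Longleftrightarrow\;
    \forall\alpha.\,\exists i.\,\neg E(\alpha(i),\alpha(i+1)),\\
  \SNdps{R}{S}{t} &\;\Longleftrightarrow\;
    \forall\alpha.\,\bigl(\alpha(0) = t \Rightarrow
    \exists i.\,\neg E(\alpha(i),\alpha(i+1))\bigr),
\end{align*}
and both formulas are $\cpi{1}{1}$. The restriction to left-linear $R = S$ is
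decidable, so the restricted problems are in $\cpi{1}{1}$ as well. \qed
\end{proof}

\begin{remark}
The reduction in (2) uses $\rho_n$ at the root and $Q$ everywhere else. With
(1), this shows that $n \in A$ is also equivalent to $\SNdp{\{\rho_n\}}{Q}$.
Taking $A$ to be $\cpi{1}{1}$-complete, we see that hardness already holds for
one fixed TRS $Q$ and a single dependency pair whose root symbol does not occur
in $Q$.
\end{remark}

We finish with the consequence for infinitary rewriting that is drawn
in~\cite{EGZ09}. Here terms may be infinite. A TRS is $\SNi$ if all its
transfinite reductions are strongly convergent~\cite{KV05}. It is $\SNw$ if in
every reduction of length $\omega$ the depth of the steps tends to infinity.
Like \cite{EGZ09}, we use Zantema's result that $\SNi$ and $\SNw$ are
equivalent for finite left-linear TRSs~\cite{Zan08}.

\begin{corollary}[\cite{EGZ09}]
For left-linear TRSs, $\SNw$ and $\SNi$ are $\cpi{1}{1}$-complete.
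\end{corollary}

\begin{proof}
It suffices to treat $\SNw$. If $n \notin A$, then the reduction in (2) shows
that $S_n$ is not $\SNw$.

Conversely, suppose that $S_n$ has a reduction of length $\omega$ with
infinitely many steps at some depth, and let $d$ be the least such depth.
Eventually no step is above depth $d$, and one of the finitely many positions
at depth $d$ is contracted infinitely often. The subterm at this position has a
reduction with infinitely many root steps. The proof of
Lemma~\ref{lem:trs}(iii) looks only at root symbols, so it applies to infinite
terms, and we obtain \eqref{eq:args} as before. Finitely many steps from a
finite term lead to a finite term. Thus \eqref{eq:args} shows that $v_1$ and
$v_2$ are finite, and then that $u_2$ is finite. So the finite term
$\run(\zer,u_2,\ok(v_2))$ admits infinitely many root steps, and $n \notin A$
by (1).

For membership, a reduction of length $\omega$ is coded by one function that
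gives, for every $i$, the symbols of the $i$-th term and the rule and position
of the $i$-th step. That a function codes a reduction, and that the depth of
its steps tends to infinity, are arithmetical conditions on this function. \qed
\end{proof}

\section{Conclusion and Future work}

We have derived the $\cpi{1}{1}$-completeness of dependency pair problems from
Kleene's normal form and three elementary facts about one rewrite system: it
evaluates numerals correctly, it preserves values, and only its loop rule can
recur at the root. The construction of \cite{EGZ09} also underlies analytical
hardness results for productivity~\cite{EGH09} and for infinitary
reachability~\cite{End10}. It would be worth checking how far those proofs
shorten when the Turing machine is replaced in the same way.

\end{document}
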